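\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{url,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\mnr}{mnr}
\DeclareMathOperator{\dom}{dom}
\newcommand{\CCSP}{\textsc{Complete List CSP}$(\Gamma)$}

\title{Constraint satisfaction on complete instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of a $k$-ary constraint satisfaction problem is \emph{complete} if every $k$ variables carry a constraint. Feder and Hell proved that, with lists, every such problem is NP-complete or solvable in quasi-polynomial time, and left open whether there is a dichotomy between P and NP-complete. We prove this dichotomy, with an explicit criterion, for all languages closed under permuting the values of each variable, over every finite domain and in every arity. The main step is a polynomial-time algorithm for instances in which only boundedly many variables can range independently over three values. For binary constraints, this algorithm needs no assumption on the language.
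\end{abstract}

\section{Introduction}

Many problems become easier when no part of the input is left unconstrained. A graph can have exponentially many proper $2$-colorings, but it has only linearly many partitions into a clique and an independent set, because in the latter problem the non-edges are constraints too. How much does it help, in general, that every pair or every $k$-tuple of variables is constrained?

The question first arose for the \emph{list matrix partition} problems of Feder, Hell, Klein and Motwani~\cite{FHKM}. Here a matrix over $\{0,1,\star\}$ prescribes which parts of a vertex partition are non-adjacent and which are fully adjacent. Feder and Hell~\cite{FH} extended this setting to \emph{full} constraint satisfaction problems of any arity. They proved that each of these problems is NP-complete or solvable in time $n^{\bigO(\log n)}$, and left open whether this quasi-dichotomy is a dichotomy.

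Even single problems in the gap have been difficult. The best known are the stubborn problem of Cameron et al.~\cite{CEHS} and \textsc{3-Compatible Coloring}. Feder, Hell, Kr\'al' and Sgall~\cite{FHKS} obtained the running time $n^{\bigO(\log n/\log\log n)}$ for a class of problems that covers both, and Cygan et al.~\cite{CPPW} later solved these two in polynomial time.

More recently, Anand, Lee and Sharma~\cite{ALS} studied complete instances according to their arity and domain size. They gave quasi-polynomial algorithms for Boolean constraints, for binary constraints over three values, and for cases of \textsc{Permutation Avoiding Coloring} with four and five values. The Boolean case was made polynomial in~\cite{ALMS}; see~\cite{CFLL} for further work on approximation. Complete formulas over three values also underlie a recent quasi-polynomial algorithm for $3$-coloring graphs of diameter two~\cite{Diam}.

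In this paper we answer the question of Feder and Hell for \emph{permutation-closed} languages, a class that contains the problems of~\cite{ALS} just listed. Fix a domain $D$ of size $r$. An instance consists of $n$ variables, a list $L(v)\subseteq D$ for each variable $v$, and a set of constraints. A constraint requires a tuple of distinct variables, its \emph{scope}, to take its values in a given relation. A \emph{partial solution} assigns values from their lists to some of the variables and satisfies every constraint whose scope is fully assigned. It is a \emph{solution} if it assigns all variables. For a fixed non-empty set $\Gamma$ of $k$-ary relations over $D$, where $k\ge 2$, we consider the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\CCSP\\
\textbf{Input:} An instance with relations from $\Gamma$ in which every set of $k$ variables is, in some order, the scope of exactly one constraint.\\
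\textbf{Question:} Does the instance have a solution?
\end{minipage}}
\medskip

\noindent All our results also hold with ``at least one'' in place of ``exactly one''.

The language $\Gamma$ is \emph{permutation-closed} if, for every $R\in\Gamma$ and all permutations $\pi_1,\dots,\pi_k$ of $D$, it contains $\{(\pi_1(a_1),\dots,\pi_k(a_k)) : a\in R\}$. For $r=2$ this means that variables may be negated. The \emph{thickness} $\theta(\Gamma)$ is the largest $m$ such that some relation of $\Gamma$ contains a product of $k$ sets of size $m$.

Our criterion uses two ternary operations on $D$. If $x,y,z$ are not pairwise distinct, then $\maj(x,y,z)$ is the value that is repeated and $\mnr(x,y,z)$ is the value that occurs an odd number of times. Otherwise both operations return $x$. A relation $R$ is \emph{$m$-closed} under an operation $f$ if $f(a,b,c)\in R$ for all $a,b,c\in R$ that show at most $m$ distinct values in each coordinate, where $f$ is applied coordinatewise. We call $R$ \emph{locally bijunctive} if it is $2$-closed under $\maj$, and \emph{locally affine} if it is $2$-closed under $\mnr$.

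Finally, the \emph{ternary dimension} of an instance is the largest size of a set $S$ of variables such that, for some three-element set $T\subseteq D$, every map $S\to T$ is a partial solution. We prove the following.

\begin{itemize}
\item Let $\Gamma$ be permutation-closed and of thickness $\theta$. Then \CCSP{} is solvable in polynomial time if all relations of $\Gamma$ are $\theta$-closed under $\maj$, or all are $\theta$-closed under $\mnr$. Otherwise it is NP-complete (Theorem~\ref{thm:dichotomy}).
\item Instances of bounded ternary dimension are solvable in polynomial time if all their relations are locally bijunctive (Theorem~\ref{thm:bij}), or all are locally affine (Theorem~\ref{thm:aff}). Neither completeness nor closure under permutations is required.
\item In particular, every binary instance of bounded ternary dimension is solvable in polynomial time. This covers the quasi-polynomial cases of \textsc{Permutation Avoiding Coloring} (Corollary~\ref{cor:pac}). It also covers list matrix partition for matrices of any size in which every principal $3\times3$ submatrix contains both a $0$ and a $1$ (Corollary~\ref{cor:binary}).
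\end{itemize}

\noindent The degree of our polynomial grows with the ternary dimension. We show that this is unavoidable unless $\mathrm{FPT}=\mathrm{W}[1]$. For arbitrary languages, the question of Feder and Hell remains open.

Our approach resembles the way Fomin, Golovach, Str{\o}mme and Thilikos~\cite{FGST} find a vertex set whose complementation makes a graph sparse. After a few vertices are guessed, the solution is nearly determined. For triangle-free targets, what remains is a choice among few split partitions. For degenerate targets, a majority vote predicts the solution, and the few exceptions are enumerated. Section~\ref{sec:thin} is the analogue of the first argument, and Section~\ref{sec:bij} of the second.

In our setting the vote predicts two values for each variable, which leaves an instance of \textsc{2-Sat}. The voters are shattered sets, an idea we take from Alon et al.~\cite{AHHM}; shattering by more than two values appears in~\cite{DSS}. The number of exceptions is no longer bounded, and guessing them one at a time gives only the familiar bound $n^{\bigO(\log n)}$. In fact, by results of Bousquet, Lagoutte and Thomass\'e~\cite{BLT} and G\"o\"os~\cite{Goos}, the solutions cannot always be covered by polynomially many assignments of two-element lists. The new ingredient is a search for an exception along a refutation of the \textsc{2-Sat} instance. It is arranged so that an exception that is expensive to find eliminates almost all of the voters.

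\section{Languages of thickness at most one}\label{sec:thin}

The bound on the number of split partitions extends to all languages of thickness at most one. The next lemma is a form of Natarajan's lemma~\cite{Nat}, and we include its short proof. A \emph{cube} of a family $\mathcal F\subseteq D^X$ is a set $S\subseteq X$, together with two-element sets $P_v\subseteq D$ for $v\in S$, such that every member of $\prod_{v\in S}P_v$ is the restriction of a member of $\mathcal F$.

\begin{lemma}\label{lem:cubes}
Every family $\mathcal F\subseteq D^X$ has at least $|\mathcal F|$ cubes.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being clear. Pick $v\in X$. For $x\in D$, let $\mathcal F_x$ consist of the restrictions to $X\setminus\{v\}$ of the members with value $x$ at $v$. Consider a cube shared by exactly $j\geq1$ of the families $\mathcal F_x$. It is a cube of $\mathcal F$, and it has $\binom j2$ extensions to $v$ that are cubes of $\mathcal F$. Since $1+\binom j2\ge j$, the family $\mathcal F$ has at least $\sum_x|\mathcal F_x|=|\mathcal F|$ cubes.
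\end{proof}

\begin{theorem}\label{thm:thin}
If $\theta(\Gamma)\le1$, then \CCSP{} is solvable in polynomial time.
\end{theorem}

\begin{proof}
The partial solutions on a given set of variables have no cube on $k$ or more variables. By Lemma~\ref{lem:cubes}, there are at most $\sum_{i<k}\binom ni\binom r2^i$ of them. So we can add the variables one by one and maintain all partial solutions.
\end{proof}

\noindent For $r=2$, polynomial-time solvability was shown in~\cite{ALMS}.

\section{Locally bijunctive constraints}\label{sec:bij}

In this section the constraints are locally bijunctive and have arity at most $k$, and the instance has ternary dimension at most $d$. We may assume that $r\ge3$, $k\ge 2$, $d\ge1$, and that no list is empty. A \emph{triple} is a three-element subset of $D$. We put
\[
\tau=\binom r3,\qquad b=2kr^3,\qquad N=(n+b)^d .
\]

Our algorithm is recursive. Given a partial solution $\alpha$, it either finds a solution extending $\alpha$, or produces extensions of $\alpha$ that together cover all such solutions. We first define the measure of progress and the vote, then study the resulting \textsc{2-Sat} instance, and finally describe the search for exceptions.

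Let $T$ be a triple. A set $S$ of variables is \emph{$T$-free for $\alpha$} if it is disjoint from $\dom\alpha$ and $\alpha\cup\beta$ is a partial solution for every $\beta\colon S\to T$. The empty set is $T$-free for every partial solution. A set that is $T$-free for an extension of $\alpha$ is also $T$-free for $\alpha$. Let $d_T(\alpha)\le d$ be the largest size of a $T$-free set, and let $n_T(\alpha)$ be the number of $T$-free sets of this size, so that $1\le n_T(\alpha)\le N$. Our measure is
\[
\Phi(\alpha)=\prod_T N^{2d_T(\alpha)}\,n_T(\alpha),\qquad\text{where}\quad 1\le\Phi(\alpha)\le N^{(2d+1)\tau}.
\]

From now on we fix $\alpha$. A \emph{voter} is a pair $(T,S)$, where $S$ is $T$-free for $\alpha$ and has size $d_T(\alpha)$. Its weight is $1/n_T(\alpha)$. We write $\Omega_T$ for the set of voters with triple $T$, $\Omega$ for the set of all voters, and $w$ for total weight. Thus $w(\Omega_T)=1$ and $w(\Omega)=\tau$.

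For $u\notin\dom\alpha$ and $x\in L(u)$, let $K(u,x)$ be the set of voters $(T,S)$ such that $S$ is not $T$-free for $\alpha\cup\{u\mapsto x\}$. These are the voters eliminated by this choice. For an assignment $\gamma\supseteq\alpha$ that respects the lists, define
\[
A(\gamma)=\Omega\setminus\bigcup_{u\in\dom\gamma\setminus\dom\alpha}K(u,\gamma(u)),
\qquad
\rho(\gamma)=\min_T w\bigl(A(\gamma)\cap\Omega_T\bigr).
\]

\begin{lemma}\label{lem:voters}
The following hold.
\begin{enumerate}[a)]
\item If $u\notin\dom\alpha$ and $T\subseteq L(u)$ is a triple, then $\Omega_T\subseteq\bigcup_{x\in T}K(u,x)$.
\item If $\gamma\supseteq\alpha$ is a partial solution, then $\Phi(\gamma)\le\max\{\rho(\gamma),1/N\}\cdot\Phi(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the two items in turn.
\begin{enumerate}[a)]
\item If $(T,S)$ lies in none of the three sets, then $u\notin S$ and $S\cup\{u\}$ is $T$-free for $\alpha$. This contradicts $|S|=d_T(\alpha)$.
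\item Fix a triple $T$. If $d_T(\gamma)=d_T(\alpha)$, then every largest $T$-free set for $\gamma$ gives a voter in $A(\gamma)\cap\Omega_T$. Hence $n_T(\gamma)\le w(A(\gamma)\cap\Omega_T)\,n_T(\alpha)$. Otherwise $d_T(\gamma)<d_T(\alpha)$, and the factor of $T$ in $\Phi(\gamma)$ is at most $N^{2d_T(\alpha)-1}$. So no factor of $\Phi$ increases, and the factor of a triple attaining $\rho(\gamma)$ is multiplied by at most $\max\{\rho(\gamma),1/N\}$.\qedhere
\end{enumerate}
\end{proof}

We now hold the vote. For $u\notin\dom\alpha$, call a value $x\in L(u)$ \emph{unpopular} if $w(K(u,x)\cap\Omega_T)\ge1/3$ for some triple $T$. By item a) of Lemma~\ref{lem:voters}, any three values of $L(u)$ include an unpopular one. We can therefore choose $C(u)\subseteq L(u)$ of size $\min\{2,|L(u)|\}$ such that all values of $L(u)\setminus C(u)$ are unpopular. We call the values of $L(u)\setminus C(u)$ \emph{exceptional}. For $u\in\dom\alpha$ we put $C(u)=\{\alpha(u)\}$. The next observation follows directly from these definitions.

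\begin{observation}\label{obs:exception}
If $\gamma\supseteq\alpha$ uses an exceptional value, then $\rho(\gamma)\le2/3$.
\end{observation}

We regard a constraint $R$ as a set of assignments to its scope, and write $R_C$ for the set of those that take every variable $u$ into $C(u)$. A \emph{literal} is a pair $p=(u,x)$ with $|C(u)|=2$ and $x\in C(u)$. Its negation $\bar p$ uses the other value of $C(u)$. An assignment makes $p$ \emph{true} if it gives $u$ the value $x$, and \emph{false} if it makes $\bar p$ true. An exceptional value makes $p$ neither true nor false.

An implication that holds in $R_C$ can fail in a solution that uses exceptional values. We need to know where in the scope these values can be.

\begin{definition}[Link]
A \emph{link from $p$ to $q$} consists of a constraint $R$ and literals $p,q$ on its scope such that
\begin{itemize}
\item $p$ implies $q$ in $R_C$, that is, every member of $R_C$ that makes $p$ true makes $q$ true, and
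\item some member of $R_C$ makes $p$ true, and some member makes $q$ false.
\end{itemize}
The \emph{body} of the link is the set of literals $z$ on the scope such that, in $R_C$, $p$ implies $z$ and $z$ implies $q$.
\end{definition}

\noindent The body contains $p$ and $q$, and it has at most one literal on each variable.

\begin{lemma}\label{lem:link}
Consider a link from $p$ to $q$ with body $B$. Let $t\supseteq\alpha$ be a solution with no exceptional value on the variables of $B$. Then
\begin{enumerate}[a)]
\item if $t$ makes $p$ true, it makes all literals of $B$ true, and
\item if $t$ makes $q$ false, it makes all literals of $B$ false.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the constraint of the link. For $z\in B$, the same constraint gives links from $p$ to $z$ and from $z$ to $q$, and their bodies are contained in $B$. So it suffices to prove, for every link, that a solution $t$ as in the statement cannot make $p$ true and $q$ false.

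Suppose that it does. Let $P$ be the set of members of $R_C$ that make $p$ true, and let $Q$ be the set of those that make $q$ false. Choose $\sigma\in P$ and $\sigma'\in Q$ that agree on as many variables as possible. We claim that $\sigma(u)=\sigma'(u)$ for every variable $u$ of the scope with $t(u)\notin C(u)$.

Let $u$ be such a variable. If no value at $u$ occurs in both $P$ and $Q$, then all of $P$ uses one value $x\in C(u)$ and all of $Q$ uses the other. But then $(u,x)\in B$, contrary to the assumption on $t$. So there are $\pi\in P$ and $\pi'\in Q$ with a common value $x$ at $u$. Assume that $\sigma(u)\ne\sigma'(u)$, so that one of these two values is $x$. If $\sigma'(u)=x$, then $\maj(\sigma,\pi,\sigma')$ belongs to $P$, and it agrees with $\sigma'$ at $u$ and wherever $\sigma$ does. If $\sigma(u)=x$, then $\maj(\sigma',\pi',\sigma)$ belongs to $Q$, and it agrees with $\sigma$ at $u$ and wherever $\sigma'$ does. Both cases contradict the choice of $\sigma$ and $\sigma'$, which proves the claim.

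By the claim, $\sigma$, $\sigma'$ and $t$ show at most two values on each variable $u$ of the scope, and their majority lies in $C(u)$. As $R$ is locally bijunctive, $\maj(\sigma,\sigma',t)\in R_C$. This assignment makes $p$ true and $q$ false, which is impossible.
\end{proof}

A \emph{chain} is a sequence of literals $p_0,\dots,p_m$ together with a link from $p_{e-1}$ to $p_e$ for each $e\in\{1,\dots,m\}$. A solution \emph{violates} the chain if it makes $p_0$ true and $p_m$ false. We use the standard description of unsatisfiable $2$-CNF formulas. The \emph{implication graph} of such a formula has the arcs $p\to q$ and $\bar q\to\bar p$ for each clause $\bar p\vee q$, and the arc $\bar p\to p$ for each unit clause $p$.

\begin{proposition}[\cite{APT}]\label{prop:2sat}
A $2$-CNF formula is unsatisfiable if and only if its implication graph has a closed walk through a literal and its negation. Such a walk or a satisfying assignment can be found in polynomial time.
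\end{proposition}

\begin{lemma}\label{lem:chains}
In polynomial time we can find either a solution extending $\alpha$, or a set $Y$ of at most $2k$ variables and at most two chains with the following property: every solution extending $\alpha$ has an exceptional value on $Y$ or violates one of the chains.
\end{lemma}

\begin{proof}
If some $R_C$ is empty, let $Y$ be the scope of $R$ and take no chain. Otherwise each $R_C$ is a non-empty Boolean relation closed under majority, so it is defined by the clauses with at most two literals that it implies~\cite{Sch}. Call a literal a \emph{unit} if it is true throughout some $R_C$. If $R_C$ implies $\bar p\vee q$, then $\bar p$ is a unit, or $q$ is a unit, or $R$ gives links from $p$ to $q$ and from $\bar q$ to $\bar p$. Hence the solutions with all values in the sets $C(u)$ are exactly the models of the formula formed by the units and by the implications of the links. If this formula is satisfiable, we are done.

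Otherwise take the closed walk given by Proposition~\ref{prop:2sat}. If it uses only links, we obtain chains from some literal $p$ to $\bar p$ and from $\bar p$ to $p$. We let $Y$ consist of the variable of $p$. A solution that is not exceptional there violates one of the two chains.

If the walk uses the arc $\bar p\to p$ of a unit $p$, follow it up to the next such arc $\bar q\to q$, which may be the same one. The part in between is a chain from $p$ to $\bar q$, possibly with no links. Let $Y$ be the union of the scopes of two constraints witnessing that $p$ and $q$ are units. A solution extending $\alpha$ with no exceptional value on $Y$ makes both $p$ and $q$ true, so it violates the chain.
\end{proof}

By Lemma~\ref{lem:link}, a solution that violates a chain has an exceptional value on one of its bodies. We cannot afford to try all positions, because Observation~\ref{obs:exception} gains only a constant factor. Instead, we first inspect the links at which the non-exceptional values eliminate many voters. Few inspections are needed, and afterwards an exception at any remaining link leaves few voters. We then repeat this with the threshold squared.

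Fix a chain $p_0,\dots,p_m$. Let $B_e$ be the body of its $e$-th link, and put
\[
K^+_e=\bigcup_{z\in B_e}K(z),\qquad K^-_e=\bigcup_{z\in B_e}K(\bar z).
\]
A \emph{state} $(\beta,i,j)$ consists of indices $0\le i\le j\le m$ and an assignment $\beta\supseteq\alpha$ with all values in the sets $C(u)$. Its links are those with $i<e\le j$. A solution \emph{fits} the state if it extends $\beta$, makes $p_i$ true, and makes $p_j$ false. The \emph{exits of $\beta$ at $e$} are the assignments $\beta\cup\{u\mapsto x\}$, where $u\notin\dom\beta$ is a variable of $B_e$ and $x$ is exceptional for $u$. There are at most $kr$ of them.

Let $\eta_s=b^{-2^s}$ for $s\ge 0$, and let $h$ be the least index with $\eta_h\le1/N$. Since $N>b$, we have $h\ge1$ and $\eta_{h-1}>1/N$. Therefore
\begin{equation}\label{eq:scale}
1/N\le\eta_s^{1/4}\qquad\text{for all } s\le h+1 .
\end{equation}

\begin{algo}[Searching a chain]\label{alg:search}
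$ $\newline
Input: A chain $p_0,\dots,p_m$.\newline
Output: Extensions of $\alpha$, each with a rank in $\{0,\dots,h+1\}$.
\begin{enumerate}
\item Start with the single state $(\alpha,0,m)$.
\item For $s=0,\dots,h$, perform round $s$ as follows. Apply a forward sweep to each current state. Then apply a backward sweep to each state passed on by these sweeps. The states passed on by the backward sweeps become the current states.

\emph{Forward sweep from $(\beta,i,j)$.} Find the first link $e$ of the state with $w(A(\beta)\cap K_e^+)\ge\eta_s$. If there is none, pass on the state and stop. Otherwise \emph{inspect} $e$:
\begin{enumerate}
\item Output the exits of $\beta$ at $e$ with rank $s$.
\item Pass on the state $(\beta,i,e-1)$.
\item If $\beta$ makes a literal of $B_e$ false, stop. Otherwise extend $\beta$ to $\beta'$ by making all of $B_e$ true, and continue the sweep from $(\beta',e,j)$.
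\end{enumerate}

\emph{Backward sweep from $(\beta,i,j)$.} Find the last link $e$ of the state with $w(A(\beta)\cap K_e^-)\ge\eta_s$. If there is none, pass on the state and stop. Otherwise \emph{inspect} $e$:
\begin{enumerate}
\item Output the exits of $\beta$ at $e$ with rank $s$.
\item Pass on the state $(\beta,e,j)$.
\item If $\beta$ makes a literal of $B_e$ true, stop. Otherwise extend $\beta$ to $\beta'$ by making all of $B_e$ false, and continue the sweep from $(\beta',i,e-1)$.
\end{enumerate}
\item For each current state $(\beta,i,j)$, output with rank $h+1$ the distinct exits of $\beta$ at the links of the state.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:search}
Algorithm~\ref{alg:search} runs in time polynomial in $N$ and the input size. Moreover,
\begin{enumerate}[a)]
\item every solution that extends $\alpha$ and violates the chain extends some output;
\item there are at most $\eta_s^{-9}$ outputs of rank $s$;
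\item every output $\gamma$ of rank $s\ge1$ satisfies $\rho(\gamma)\le\eta_s^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The running time will follow from the count in item b).
\begin{enumerate}[a)]
\item Such a solution $t$ fits the initial state. Suppose that it fits a state $(\beta,i,j)$ in which a forward sweep inspects $e$. If $t$ has an exceptional value on a variable of $B_e$, then it extends an exit. Otherwise $t$ makes $p_{e-1}$ true or false. If $p_{e-1}$ is false, then $t$ fits $(\beta,i,e-1)$. If it is true, then $t$ makes all of $B_e$ true by Lemma~\ref{lem:link}, so the sweep continues and $t$ fits $(\beta',e,j)$. Backward sweeps are symmetric, with the cases decided by $p_e$.

Hence $t$ extends an output of Step~2 or fits a state $(\beta,i,j)$ in Step~3. In the latter case, the state has a link $e$ such that $p_{e-1}$ is true and $p_e$ is not. By Lemma~\ref{lem:link}, $t$ extends an exit at $e$.

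\item Write $\eta=\eta_s$, and note that $1/\eta\ge b\ge\max\{2\tau,2kr\}$. An inspection in round $s$ requires $w(A(\beta))\ge\eta$, and continuing after it decreases $w(A(\beta))$ by at least $\eta$. A sweep therefore makes at most $\tau/\eta$ inspections and passes on at most $\tau/\eta+1$ states. Both numbers are at most $\eta^{-2}$.

Thus round $s$ multiplies the number of states by at most $\eta_s^{-4}$. After rounds $0,\dots,s-1$, the number of states is at most
\[
\prod_{s'<s}\eta_{s'}^{-4}=b^{4(2^s-1)}\le\eta^{-4}.
\]
For $s\le h$, round $s$ consequently has at most $2\eta^{-6}$ sweeps, $2\eta^{-8}$ inspections and $2kr\eta^{-8}\le\eta^{-9}$ outputs. In Step~3, each of the at most $\eta_{h+1}^{-4}$ states has at most $nr\le Nb\le\eta_h^{-2}=\eta_{h+1}^{-1}$ distinct exits. By~\eqref{eq:scale}, all these numbers are polynomial in $N$.

\item If a forward sweep of round $s-1$ passes on $(\beta,i,j)$, then every link $e$ of this state satisfies $w(A(\beta)\cap K_e^+)<\eta_{s-1}$. The property is inherited by all states derived from it, since both the interval and the set $A(\beta)$ can only shrink. The backward sweep establishes the same property for $K_e^-$.

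Now let $\gamma=\beta\cup\{u\mapsto x\}$ be an exit at $e$ of rank $s$. Both inequalities hold for $\beta$ and $e$. Let $z$ be the literal of $B_e$ on $u$, and consider the triple $T=C(u)\cup\{x\}$. By item a) of Lemma~\ref{lem:voters}, every voter of $\Omega_T$ outside $K(u,x)$ lies in $K(z)\cup K(\bar z)$. Hence
\[
A(\gamma)\cap\Omega_T\subseteq A(\beta)\cap(K_e^+\cup K_e^-).
\]
It follows that $\rho(\gamma)\le2\eta_{s-1}=2\eta_s^{1/2}\le\eta_s^{1/4}$, as $\eta_s\le1/16$.\qedhere
\end{enumerate}
\end{proof}

\noindent The complete algorithm combines Lemmas~\ref{lem:chains} and~\ref{lem:search}.

\begin{algo}[Extending a partial solution]\label{alg:main}
$ $\newline
Input: A partial solution $\alpha$.\newline
Output: A solution extending $\alpha$, or the answer that there is none.
\begin{enumerate}
\item Compute the voters and the sets $C(u)$.
\item Apply Lemma~\ref{lem:chains}. If it finds a solution, return it.
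\item Form the following \emph{candidates}:
\begin{enumerate}
\item with rank $0$, all assignments $\alpha\cup\{u\mapsto x\}$ where $u\in Y\setminus\dom\alpha$ and $x$ is exceptional for $u$;
\item the outputs of Algorithm~\ref{alg:search} on each of the chains.
\end{enumerate}
\item Recurse on every candidate that is a partial solution. Return a solution if one is found, and otherwise answer that there is none.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:bij}
For fixed $r$, $k$ and $d$, instances of ternary dimension at most $d$ with locally bijunctive constraints of arity at most $k$ are solvable in polynomial time. The degree of the polynomial is $\bigO(d^2r^3\log(kr))$.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:main} on the empty assignment. By Lemma~\ref{lem:chains} and item a) of Lemma~\ref{lem:search}, whenever Step~3 is reached, every solution extending $\alpha$ extends a candidate. Each candidate assigns a new variable, so the recursion has depth at most $n$, and the answer is correct.

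For the running time, choose $c=\bigO(\log b)$ such that $c\ge40$ and $(2/3)^c\le1/(2b^{10})$. One call has at most $2kr+2b^9\le b^{10}$ candidates of rank $0$, and each has $\rho\le2/3$ by Observation~\ref{obs:exception}. For $s\ge1$, it has at most $2\eta_s^{-9}$ candidates of rank $s$, and each has $\rho\le\eta_s^{1/4}$. Sum over the candidates $\gamma$ on which we recurse. Item b) of Lemma~\ref{lem:voters} and~\eqref{eq:scale} give
\[
\sum_\gamma\left(\frac{\Phi(\gamma)}{\Phi(\alpha)}\right)^{c}
\le b^{10}\left(\frac23\right)^{c}+\sum_{s=1}^{h+1}2\eta_s^{\,c/4-9}
\le\frac12+2\sum_{s\ge1}\eta_s\le\frac12+\frac4{b^2}\le1 .
\]
Since $\Phi\ge1$, induction shows that the recursion tree below $\alpha$ has at most $\Phi(\alpha)^c$ leaves. The whole tree therefore has at most $(n+1)N^{(2d+1)\tau c}$ nodes. The voters can be found by trying all sets of at most $d$ variables, so the work at each node is polynomial in $N$ and the input size.
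\end{proof}

\begin{corollary}\label{cor:binary}
For fixed $r$ and $d$, binary instances of ternary dimension at most $d$ are solvable in polynomial time. In particular, \CCSP{} is solvable in polynomial time for every binary language $\Gamma$ in which no relation contains $T\times T$ for a triple $T$.
\end{corollary}

\begin{proof}
Take three pairs that show at most two values in each coordinate. At least two of them have the majority value in the first coordinate, and at least two have it in the second. So their majority is one of the three pairs, and every binary relation is locally bijunctive. In the second statement, the ternary dimension is at most one.
\end{proof}

In list matrix partition for a matrix $M$, an edge forbids the pairs of parts with entry $0$, and a non-edge forbids those with entry $1$. Corollary~\ref{cor:binary} thus applies whenever every principal $3\times3$ submatrix of $M$ contains both a $0$ and a $1$. Its special case with $r=3$ and the relations $D^2\setminus\{(x,x)\}$, $x\in D$, is the theorem of Cygan et al.~\cite{CPPW} on \textsc{3-Compatible Coloring}.

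\section{Locally affine constraints}\label{sec:aff}

For locally affine constraints no vote is needed, and a bounded number of guesses suffices.

\begin{theorem}\label{thm:aff}
For fixed $r$, $k$ and $d$, instances of ternary dimension at most $d$ with locally affine constraints of arity at most $k$ are solvable in polynomial time.
\end{theorem}

\begin{proof}
We branch by shrinking lists, and reject a branch in which a list becomes empty. Let $\ell$ be the current maximum size of a list. If $\ell\le2$, then each constraint restricts to a Boolean relation closed under $x+y+z$ modulo $2$. Such a relation is the solution set of a linear system, and we finish by Gaussian elimination.

Suppose that $\ell\ge3$. Let $W$ be the set of variables with lists of size $\ell$, and let $\alpha$ be the assignment given by the lists of size one. We reject the branch if $\alpha$ is not a partial solution. For $S\subseteq W$, write $L(S)=\prod_{v\in S}L(v)$. Call $S$ \emph{open} if $\alpha\cup\beta$ is a partial solution for every $\beta\in L(S)$, and let $m$ be the largest size of an open set. Each triple is contained in the lists of at most $d$ variables of an open set, so $m\le d\binom r3$. If lists shrink while $\ell$ stays the same, no new open set appears.

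We apply the following rule exhaustively, updating $\ell$, $W$, $\alpha$ and $m$ and repeating the tests above after each application. If $S$ is open, $u\in W\setminus S$, $y\in L(u)$, and $\alpha\cup\beta\cup\{u\mapsto y\}$ is a partial solution for no $\beta\in L(S)$, then we delete $y$ from $L(u)$. The rule preserves all solutions and can be tested in polynomial time.

When the rule no longer applies, we pick $u\in W$ and branch on its value $x$. We claim that no set $S\subseteq W\setminus\{u\}$ of size $m$ is open in the branch $u\mapsto x$. Suppose that $S$ is such a set. Then $S$ was also open before the branching. Let $y\in L(u)$ and $\beta\in L(S)$. As the rule does not apply, there is $\beta_0\in L(S)$ such that $\alpha\cup\beta_0\cup\{u\mapsto y\}$ is a partial solution. The three partial solutions
\[
\alpha\cup\beta\cup\{u\mapsto x\},\qquad
\alpha\cup\beta_0\cup\{u\mapsto x\},\qquad
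\alpha\cup\beta_0\cup\{u\mapsto y\}
\]
show at most two values on each variable. Applying $\mnr$ to them shows that $\alpha\cup\beta\cup\{u\mapsto y\}$ is a partial solution. So $S\cup\{u\}$ was open, contrary to the definition of $m$.

Every branching therefore decreases $(\ell,m)$ lexicographically. The search tree has degree at most $r$ and depth at most $r(d\binom r3+1)$, and each node takes polynomial time.
\end{proof}

\section{Hardness of the remaining cases}\label{sec:hard}

A \emph{polymorphism} of a language is an operation under which all of its relations are closed. We need the hardness half of Bulatov's theorem on problems with lists, which for two values is due to Schaefer~\cite{Sch}. In the next two statements the instances need not be complete, and a scope may repeat variables.

\begin{proposition}[\cite{Bul}]\label{prop:bulatov}
Let $\Delta$ be a finite language on a finite set $E$ that contains all unary relations. Suppose that on some two-element subset of $E$, no polymorphism of $\Delta$ acts as a semilattice, majority or minority operation. Then the constraint satisfaction problem of $\Delta$ is NP-complete.
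\end{proposition}

Closure under permutations lets us bring any such polymorphism into a normal form. For binary languages and unrestricted instances, the corresponding classification goes back to Cooper, Cohen and Jeavons~\cite{CCJ}. We take $D=\{0,\dots,r-1\}$.

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be permutation-closed, let $m\in\{2,3\}$ with $m\le r$, and let $E=\{0,\dots,m-1\}$. Suppose that some relation of $\Gamma$ is not $m$-closed under $\maj$, and some relation is not $m$-closed under $\mnr$. Then it is NP-hard to decide whether an instance over $\Gamma$ with all lists contained in $E$ has a solution.
\end{lemma}

\begin{proof}
Let $\Delta$ consist of the relations $R\cap E^k$ for $R\in\Gamma$ and of all subsets of $E$. We show that Proposition~\ref{prop:bulatov} applies with the subset $\{0,1\}$. Suppose that it does not.

The conjugate of a polymorphism of $\Delta$ by the transposition of $0$ and $1$ is again a polymorphism. So if one polymorphism acts on $\{0,1\}$ as a semilattice operation, then both $\min$ and $\max$ are available there, and composing them gives the majority operation. We thus have a ternary polymorphism $g$ that agrees on $\{0,1\}$ with some $f\in\{\maj,\mnr\}$. Since $g$ preserves all subsets of $E$, it always returns one of its arguments. If $m=3$, we may therefore permute the arguments of $g$ so that $g(e_1,e_2,e_3)=e_1$ for some ordering $e_1,e_2,e_3$ of $E$. This does not change $g$ on $\{0,1\}$.

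Let $R\in\Gamma$, and let $x,y,z\in R$ show at most $m$ values in each coordinate. For each $i$, choose a permutation $\pi_i$ of $D$ that maps $(x_i,y_i,z_i)$ to $(e_1,e_2,e_3)$ if the three values are distinct, and into $\{0,1\}^3$ otherwise. Then
\[
g\bigl(\pi_i(x_i),\pi_i(y_i),\pi_i(z_i)\bigr)=\pi_i\bigl(f(x_i,y_i,z_i)\bigr).
\]
The image of $R$ under $\pi_1,\dots,\pi_k$ belongs to $\Gamma$, and $g$ preserves its restriction to $E$. Hence $f(x,y,z)\in R$. So all relations of $\Gamma$ are $m$-closed under $f$, a contradiction.
\end{proof}

To obtain complete instances, we first arrange that no set of variables carries two constraints. We use a constant-size version of the random construction of Feder and Vardi~\cite{FV}. A \emph{labeling} of $[M]=\{1,\dots,M\}$ gives each $k$-element subset of $[M]$ one label $(R;i_1,\dots,i_k)$, where $R\in\Gamma$ and $i_1,\dots,i_k$ is an ordering of the subset.

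\begin{lemma}\label{lem:labeling}
There are a number $M$ and a labeling of $[M]$ with the following property. For every $R\in\Gamma$ and all $X_1,\dots,X_k\subseteq[M]$ of size at least $M/3$, some label $(R;i_1,\dots,i_k)$ satisfies $i_j\in X_j$ for all $j$.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly at random. Given $R$ and $X_1,\dots,X_k$, pick pairwise disjoint sets $X_j'\subseteq X_j$ of size $a=\lfloor M/(3k)\rfloor$. The tuples of $X_1'\times\dots\times X_k'$ form $a^k$ distinct subsets, and each receives a suitable label with probability at least $\delta=1/(|\Gamma|\,k!)$. The property therefore fails with probability at most $|\Gamma|\,2^{kM}(1-\delta)^{a^k}$. Since $k\ge2$, this is less than one for large $M$.
\end{proof}

The last ingredient is a known tractability result. An operation $f$ is a \emph{majority operation} if $f(x,x,y)=f(x,y,x)=f(y,x,x)=x$, and a \emph{Mal'tsev operation} if $f(x,y,y)=f(y,y,x)=x$.

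\begin{proposition}[\cite{FV,BD}]\label{prop:tractable}
The constraint satisfaction problem of a finite language on a finite domain with a majority or a Mal'tsev polymorphism is solvable in polynomial time.
\end{proposition}

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a permutation-closed language of thickness $\theta$. If all relations of $\Gamma$ are $\theta$-closed under $\maj$, or all are $\theta$-closed under $\mnr$, then \CCSP{} is solvable in polynomial time. Otherwise it is NP-complete.
\end{theorem}

\begin{proof}
Suppose first that the closure condition holds. For $\theta\le1$, where it is vacuous, we apply Theorem~\ref{thm:thin}. For $\theta=2$, no relation contains $T^k$ for a triple $T$, so complete instances have ternary dimension at most $k-1$. Then Theorem~\ref{thm:bij} or Theorem~\ref{thm:aff} applies. For $\theta\ge3$, the majority operation $\maj$ or the Mal'tsev operation $\mnr$ is a polymorphism of $\Gamma$. Both preserve all lists, so Proposition~\ref{prop:tractable} applies.

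Now suppose that the condition fails, so that $\theta\ge2$. The problem is clearly in NP. Put $m=\min\{\theta,3\}$. Being $m$-closed is the same as being $\theta$-closed, so we may reduce from the problem of Lemma~\ref{lem:normal}. Since $\theta\ge m$ and $\Gamma$ is permutation-closed, some $R_0\in\Gamma$ contains $E^k$. Fix a labeling as in Lemma~\ref{lem:labeling}; it depends only on $\Gamma$. From an instance $I$ with lists contained in $E$, we build an instance $I'$ in polynomial time.
\begin{enumerate}
\item Replace each variable $v$ by copies $(v,i)$ for $i\in[M]$, each with the list $L(v)$.
\item For each constraint $R(v_1,\dots,v_k)$ of $I$ and each label $(R;i_1,\dots,i_k)$ with the same relation, add the constraint $R((v_1,i_1),\dots,(v_k,i_k))$.
\item Put the relation $R_0$ on every set of $k$ copies that has no constraint yet.
\end{enumerate}
The copies in a constraint of Step~2 have $k$ distinct indices, and the label of this set of indices determines both the relation and the order of the scope. Hence every set of $k$ copies carries exactly one constraint.

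($\Rightarrow$) Given a solution of $I$, assign the value of each variable to all of its copies. This satisfies the constraints of Step~2. Those of Step~3 hold because all lists are contained in $E$.

($\Leftarrow$) Given a solution of $I'$, let $t(v)$ be a most frequent value among the copies of $v$, and let $X_v$ be the set of indices of the copies with this value. Then $|X_v|\ge M/3$. For each constraint $R(v_1,\dots,v_k)$ of $I$, Lemma~\ref{lem:labeling} provides a label $(R;i_1,\dots,i_k)$ with $i_j\in X_{v_j}$ for all $j$. The corresponding constraint of $I'$ shows that $(t(v_1),\dots,t(v_k))\in R$. So $t$ is a solution of $I$.
\end{proof}

As an application, consider $(r,\ell)$-\textsc{Permutation Avoiding Coloring}, where $1\le\ell\le r$. There are $r$ colors, and for every two variables, $\ell$ pairs of colors are forbidden. No two of these pairs agree in either coordinate.

\begin{corollary}\label{cor:pac}
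With lists, $(r,\ell)$-\textsc{Permutation Avoiding Coloring} is solvable in polynomial time if $\ell\ge2r-5$, and is NP-complete otherwise. In particular, the cases $(4,3)$ and $(5,5)$ are solvable in polynomial time, with or without lists.
\end{corollary}

\begin{proof}
The language is permutation-closed. A product of two sets avoids the forbidden pairs exactly when each pair has a coordinate outside the respective set. Hence the thickness is $r-\lceil\ell/2\rceil$, which is at most two if and only if $\ell\ge2r-5$. In that case Corollary~\ref{cor:binary} applies. Otherwise consider the relation that forbids the pairs $(x,x)$ with $x<\ell$. It contains $(0,1)$, $(1,0)$, $(2,0)$ and $(2,1)$, whereas
\[
\maj\bigl((0,1),(1,0),(2,0)\bigr)=\mnr\bigl((0,1),(1,0),(2,1)\bigr)=(0,0)
\]
is forbidden. The problem is then NP-complete by Theorem~\ref{thm:dichotomy}.
\end{proof}

We close the section by showing that the dependence on $d$ cannot be removed from the exponent in Theorem~\ref{thm:bij}, unless $\mathrm{FPT}=\mathrm{W}[1]$.

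\begin{theorem}
Deciding whether a binary instance over three values has a solution is $\mathrm{W}[1]$-hard when parameterized by the ternary dimension.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Clique}, which is $\mathrm{W}[1]$-hard when parameterized by the number $d$ of colors~\cite{FHRV}. We may assume that color $i$ consists of vertices $v_{i,1},\dots,v_{i,m}$ with $m\ge2$. Introduce variables $x_{i,j}$ over $\{0,1,2\}$. The variable $x_{i,1}$ has the list $\{0,1\}$, the variable $x_{i,m}$ has the list $\{1,2\}$, and all other lists are full. We require that
\begin{itemize}
\item $(x_{i,j},x_{i,j+1})\in\{(0,0),(0,1),(1,2),(2,2)\}$,
\item $x_{i,j}\le x_{i,j'}$ whenever $j'>j+1$, and
\item $(x_{i,j},x_{i',j'})\ne(1,1)$ whenever $i\ne i'$ and $v_{i,j}$, $v_{i',j'}$ are non-adjacent.
\end{itemize}
The first two conditions say that the variables of each color read $0,\dots,0,1,2,\dots,2$, with exactly one $1$. So the solutions correspond to the multicolored cliques. Any two variables of the same color have a forbidden pair of values, so the ternary dimension is at most $d$.
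\end{proof}

\section{Conclusion and open problems}

We have shown that the quasi-dichotomy of Feder and Hell is a dichotomy for permutation-closed languages. Our proof does not extend to all languages. In general, some triples of values may be unconstrained while others are not, and the instance left after the vote need not be a \textsc{2-Sat} instance or a linear system. We leave open whether there is a dichotomy between P and NP-complete for
\begin{itemize}
\item list matrix partition with arbitrary matrices and arbitrary lists,
\item instances of bounded ternary dimension over an arbitrary fixed language, and
\item complete instances over permutation-closed languages without lists.
\end{itemize}
It would also be interesting to know whether the degree in Theorem~\ref{thm:bij} can be made linear in $d$.

\end{document}
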